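\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathpartir}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\later}{{\triangleright}}
\newcommand{\lat}[1]{{\triangleright}(#1{:}\kappa).\,}
\newcommand{\tabs}[1]{\lambda(#1{:}\kappa).\,}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\now}{\mathsf{now}}
\newcommand{\Univ}{\mathsf{U}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Trunc}[1]{\lVert #1\rVert}
\newcommand{\Pk}{\mathsf{P}^{\kappa}}
\newcommand{\Pall}{\mathsf{P}^{\forall}}
\newcommand{\Free}{\mathsf{F}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\SVal}{\mathsf{SVal}^{\kappa}}
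\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\denv}[1]{\llbracket #1\rrbracket_{\mathsf{Val}}}
\newcommand{\rel}{\preceq^{\kappa}}
\newcommand{\relv}{\preceq^{\kappa}_{\mathsf{Val}}}
\newcommand{\simv}{\lesssim_{\mathsf{Val}}}
\newcommand{\bind}{\mathbin{>\!\!>\!\!=}}
\newcommand{\oor}{\mathsf{or}}
\newcommand{\conv}{{\Downarrow}}
\newcommand{\reds}{\twoheadrightarrow}
\newcommand{\defeq}{\mathrel{\overset{\mathsf{def}}{=}}}

\title{A Guarded Recursive Powerdomain for\\ Unbounded Non-Determinism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Must-convergence for countable non-determinism is the standard example of a
property that finite approximations fail to capture. Domain theory treats it by
passing to $\omega_1$-continuous maps, and step-indexing by passing to
transfinite indices. M{\o}gelberg and Vezzosi constructed guarded recursive
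powerdomains for finite non-determinism in Clocked Cubical Type Theory, whose
model is indexed by the natural numbers. They left the countable case open, and
even in the finite case their must-powerdomain is not a monad.

We solve both problems without changing the type theory or its model, for choice
over an arbitrary inhabited clock irrelevant set. Our powerdomain is a monad,
presented by two equations relating union to computation steps. Its convergent
elements form exactly the free algebra for the unguarded version of these
equations. For countable choice and a single result, this algebra is an
uncountable ordinal: the powerdomain generates the transfinite running times
that other approaches put into the model. We use the powerdomain to interpret
the untyped lambda calculus with unbounded choice, prove the interpretation
adequate for must-convergence, and characterise applicative must-similarity by a
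relation between the model and the syntax. All proofs are constructive.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Step-indexing~\cite{AM01} breaks the circularities in models of programming
languages by counting computation steps. Guarded recursion~\cite{Nakano,ToT}
hides the counting behind a modality $\later$ and a fixed point operator of type
$(\later X\to X)\to X$. Counting in natural numbers runs into a well-known
difficulty with countable non-determinism, the form of choice that arises from
fair scheduling. A program that picks a number $n$ and then runs for $n$ steps
terminates whatever it picks, yet it cannot be told apart from a possibly
diverging program within any finite time bound. The established remedies, in
domain theory~\cite{AP86,DHP95} and in step-indexing~\cite{BBS13,BBM14}, are to
replace $\omega$ by $\omega_1$ in the construction of the model.

M{\o}gelberg and Vezzosi~\cite{MV21} began the study of powerdomains in Clocked
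Cubical Type Theory (CCTT)~\cite{KMV22}, which combines guarded recursion with
higher inductive types (HITs). They treated finite non-determinism, and met two
obstacles in the case of must-convergence. First, the bind operation of their
powerdomain is not associative. Second, the construction does not extend to
countable choice. They attributed the latter to the fact that the guarded
partiality monad only expresses termination in finitely many steps, and asked
whether a transfinite treatment could be carried over to type theory.

This paper removes both obstacles inside CCTT as it stands. Fix an inhabited set
$B$ of possible choices that is clock irrelevant, for example $2$, $\mathbb N$
or $\mathbb N\to\mathbb N$. We consider semilattices with $B$-indexed unions and
an operation $\step:\later X\to X$, and impose two laws: $\step$ is monotone,
and every element lies below its own delay. We show that free algebras $\Pk A$
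exist (Theorem~\ref{thm:free}). They form a monad, and divergence absorbs every
other branch of a union, as it should in a must-powerdomain.

The main point is that this monad does not collapse. We define convergence using
only the order and the step operation, and prove that the convergent elements of
$\forall\kappa.\Pk A$ are exactly the free algebra for the same two laws with an
ordinary unary operation in place of $\step$ (Theorem~\ref{thm:rep}). So guarded
recursion forces no new equations between terminating computations, however
large $B$ is. For $A=1$ these elements form an ordinal in which every
$B$-indexed family is strictly bounded. It is the ordinal of worst-case running
times, and for $B=\mathbb N$ it is uncountable.

We then solve a guarded domain equation over $\Pk$ to interpret the untyped
call-by-value lambda calculus with $B$-indexed choice. A program must converge
if and only if its denotation converges (Theorem~\ref{thm:adequacy}), and
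applicative must-similarity coincides with a guarded recursive relation between
denotations and programs (Theorem~\ref{thm:char}). Congruence of similarity and
recursion induction follow. The results of~\cite{MV21} on applicative
must-similarity thus extend to unbounded choice, now with a monad that satisfies
the monad laws.

\subsection{Where the ordinals come from}

The expectation that natural number indices are too weak is correct for the
topos of trees. Proposition~\ref{prop:nogo} shows that there, every semilattice
with countable unions and absorbing divergence identifies the program above with
divergence. The cause is that an existential statement may have a different
witness at each index. In CCTT, by contrast, clock quantification commutes with
existential quantification~\cite{KMV22}, so a witness can be chosen once for all
times.

The following picture may help, although no proof depends on it. A presheaf on
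$\omega$ is a forest. If we only record which levels are inhabited, we see its
height, which is at most $\omega$. If we keep the forest, and it has no infinite
branch, we see its rank, which can be any ordinal. Coproducts take suprema of
ranks, and $\later$ adds a root. Our two laws are those of supremum and
successor. The equation of~\cite{MV21} that moves steps out of unions is not
among them, because successor does not preserve infinite suprema.

\subsection{Related work}

Apt and Plotkin~\cite{AP86} gave powerdomains for countable non-determinism and
showed that a fully abstract least fixed point semantics cannot be continuous.
Di Gianantonio, Honsell and Plotkin~\cite{DHP95} solved recursive domain
equations for $\omega_1$-continuous maps. Birkedal, Bizjak and
Schwinghammer~\cite{BBS13} used indices up to $\omega_1$ in an operational
logical relation for must-equivalence, and Bizjak, Birkedal and
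Miculan~\cite{BBM14} recast this in sheaves on $\omega_1$. Transfinite
Iris~\cite{TIris} identified the extraction of existential witnesses as the
principle that large ordinals provide. Most recently M{\o}gelberg~\cite{M25} has
extended the set-theoretic model of clocked type theory to higher ordinals,
recovering instances of the commutation principles of CCTT when the ordinal is
large enough for the arities involved. In these step-indexed approaches the
ordinal is a parameter of the model. We know of no earlier guarded recursive
must-powerdomain for countable choice.

M{\o}gelberg and Zwart~\cite{MZ25} proved that the finite powerset monad has no
distributive law over the delay monad, and that it has one up to weak
bisimilarity. Our monad is not such a composite, so their negative result does
not apply. Niu and Sekiyama~\cite{NS26} construct powerdomain monads in
synthetic domain theory, and name the failure of the monad laws in~\cite{MV21}
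as a drawback of the guarded approach.

As a classical operational statement, congruence of must-similarity for
countable choice is known: Lassen and Pitcher~\cite{LP98} proved it by Howe's
method, and Levy~\cite{Levy06} treats infinitely wide syntax. Here it serves as
a test of the model. The method of relating semantics to syntax is due to
Pitts~\cite{Pitts97}, and was adapted to guarded recursion in~\cite{MV21}.
Similar relations have been used for PCF~\cite{PMB15} and for probabilistic
choice~\cite{SMZAB25}. Placing an inductive closure inside a recursively defined
simulation is a familiar way to preserve termination~\cite{TIris,Simuliris}. The
description of ordinals as free semilattices with a successor goes back to Joyal
and Moerdijk~\cite{JM95}.

\subsection{Overview}

Section~\ref{sec:cctt} lists the principles of CCTT that we use.
Section~\ref{sec:pow} constructs the powerdomain, and Section~\ref{sec:conv}
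describes its convergent elements. Section~\ref{sec:sim} gives the model of the
lambda calculus and relates it to applicative must-similarity.
Section~\ref{sec:conclusion} concludes.

\section{Clocked cubical type theory}
\label{sec:cctt}

We work informally in CCTT~\cite{KMV22} and add no axioms. The words
\emph{set} and \emph{proposition} have their homotopy theoretic
meaning~\cite{HoTT}, $\Trunc A$ is propositional truncation, and $\exists$ and
$\vee$ are the truncations of $\Sigma$ and $+$. We fix a universe $\Univ$ and
write $\Prop$ for the set of propositions in it. The HITs we use have parameters
but no indices, and their recursive arguments are strictly positive. Our
inductive families have no path constructors. They are encoded as usual, as the
well-formed trees in a W-type.

For a clock $\kappa$, the type $\lat\alpha A$ contains elements of $A$ that are
available after a tick $\alpha$. Its elements are built by tick abstraction, and
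an element $y$ obtained before $\alpha$ can be opened as $y[\alpha]$ afterwards.
We write $\later^\kappa A$ if $\alpha$ does not occur in $A$, and
$\nxt\,x\defeq\tabs\alpha x$. The type $\forall\kappa.A$ behaves like a
dependent product over clocks. As in~\cite{MV21} we assume a clock constant
$\kappa_0$. The following principles are from~\cite{KMV22}.

\begin{description}
\item[Guarded recursion.] Every $f:\later^\kappa A\to A$ has a unique fixed
point, that is, a unique $\fix\,f:A$ with $\fix\,f=f(\nxt(\fix\,f))$. Taking $A$
to be a type of structures gives guarded recursive types. Used as a proof
principle this is called L\"ob induction.

\item[Extensionality and tick irrelevance.] For $y,z:\later^\kappa A$, the type
$y=z$ is equivalent to $\lat\alpha(y[\alpha]=z[\alpha])$. Hence $\later^\kappa$
preserves sets and propositions. Moreover
$\lat\alpha\lat\beta(y[\alpha]=y[\beta])$ holds.

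\item[Force.] The map
$\lambda x.\lambda\kappa.\nxt(x[\kappa]):(\forall\kappa.A)\to\forall\kappa.\later^\kappa A$
is an equivalence. Here $A$ may depend on $\kappa$.

\item[Induction under clocks.] Let $H$ be an inductive type or a HIT whose
parameters may depend on $\kappa$. To construct an element of $Q(h)$ for all
$h:\forall\kappa.H$, it suffices to treat the elements
$\lambda\kappa.c(g[\kappa],x[\kappa])$ for each constructor $c$. Here $g$ is a
clock-indexed family of non-recursive arguments and
$x:\forall\kappa.(J\to H)$ is a family of recursive arguments. The induction
hypothesis gives $Q(\lambda\kappa.x[\kappa](j[\kappa]))$ for all
$j:\forall\kappa.J$. If $Q$ takes values in propositions, the equations and the
set truncation of $H$ need no cases.
\end{description}

A type $I$ not mentioning $\kappa$ is \emph{clock irrelevant} if
$I\to\forall\kappa.I$ is an equivalence. All propositions are clock irrelevant
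because of $\kappa_0$. The property is preserved by $+$, $\Sigma$, $\Pi$ and
inductive types. Clock quantification commutes with $\Sigma$ in the same way as
$\Pi$ does, and by induction under clocks it commutes with $+$ and with
truncation. For clock irrelevant $I$ we therefore have
\begin{equation}\label{eq:exists}
 \forall\kappa.\exists(i:I).\,Q^\kappa(i)
 \quad\Longleftrightarrow\quad
 \exists(i:I).\forall\kappa.\,Q^\kappa(i),
\end{equation}
and likewise for binary disjunction.

\section{A powerdomain for unbounded must-convergence}
\label{sec:pow}

Throughout the paper $B:\Univ$ is a clock irrelevant set with a given element. A
\emph{$B$-semilattice} is a set $X$ with an associative, commutative and
idempotent operation $\cup$ and an operation $\bigcup:(B\to X)\to X$ such that
\[
 x_b\cup\textstyle\bigcup_b x_b=\bigcup_b x_b,\qquad
 \bigcup_b(x_b\cup y)=\bigl(\bigcup_b x_b\bigr)\cup y,\qquad
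 \bigcup_b y=y .
\]
We write $x\le y$ for the equation $x\cup y=y$. The three equations say that
$\bigcup_b x_b$ is the least upper bound of the $x_b$. Larger elements have more
behaviours, so they are less likely to be certain to converge.

Given $\step:\later^\kappa X\to X$, we define delay and divergence by
\[
 \delta x\defeq\step(\nxt\,x),\qquad \bot\defeq\fix\,\step .
\]
Thus $\bot$ is the only fixed point of $\delta$. For must-convergence we want
$x\cup\bot=\bot$, which makes $\bot$ the \emph{greatest} element for $\le$. We
first record two ways in which this goes wrong.

\begin{proposition}\label{prop:nogo}
Let $X$ be an $\mathbb N$-semilattice with a map $\step:\later^\kappa X\to X$
such that $\bot$ is greatest. Then $\bigcup_n\delta^nx=\bot$ for all $x$, under
either of the following assumptions:
\begin{enumerate}
\item $\delta$ preserves $\mathbb N$-indexed unions;
\item $\exists n.(\later^\kappa)^n0$ holds, where $0$ is the empty type.
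\end{enumerate}
\end{proposition}
\begin{proof}
Let $w=\bigcup_n\delta^nx$. In the first case $w=x\cup\delta w$. Also
$\bot=x\cup\delta\bot$, so $w=\bot$ by uniqueness of guarded fixed points. In
the second case, induction on $n$ and extensionality show that
$(\later^\kappa)^n0$ implies $\delta^nx=\delta^n\bot$. So $\bot=\delta^nx\le w$
for some $n$.
\end{proof}

The element $\bigcup_n\delta^nx$ represents the terminating program from the
introduction, so it must not equal $\bot$. The first assumption is the countable
form of the equation that lets steps run in parallel in~\cite{MV21}. The second
is valid in the topos of trees. We avoid the first by weakening it to
monotonicity. The second will be excluded by~\eqref{eq:exists}.

\begin{definition}
A \emph{must algebra} on the clock $\kappa$ is a $B$-semilattice $X$ with a map
$\step:\later^\kappa X\to X$ satisfying
\begin{align}
 \step\,y&\le\step(\tabs\alpha y[\alpha]\cup z[\alpha]),\label{eq:mono}\\
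 x&\le\delta x.\label{eq:infl}
\end{align}
A homomorphism is a map $h$ that preserves $\cup$ and $\bigcup$ and satisfies
$h(\step\,y)=\step(\tabs\alpha h(y[\alpha]))$.
\end{definition}

Both laws are equations. By extensionality, \eqref{eq:mono} says that
$\lat\alpha(y[\alpha]\le z[\alpha])$ implies $\step\,y\le\step\,z$. In a must
algebra $\bot$ is greatest by L\"ob induction: if $\later^\kappa(x\le\bot)$, then
$x\le\delta x\le\delta\bot=\bot$.

The free must algebra cannot be declared directly as a HIT, because $\step$ has
a recursive argument under $\later^\kappa$ and \eqref{eq:infl} uses the same
variable on both sides of a tick. We instead use guarded recursion on a type of
semilattices, and impose \eqref{eq:infl} on values only.

\begin{theorem}\label{thm:free}
For every set $A:\Univ$ there is a free must algebra $\now:A\to\Pk A$ in
$\Univ$. Hence $\Pk$ is a monad on sets, and $(-)\bind f$ is a homomorphism of
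must algebras for every $f:A\to\Pk A'$.
\end{theorem}
\begin{proof}
Given a type $G$, a binary operation $\sqcup$ on $G$ and a map $\eta:A\to G$,
let $H(G,\sqcup,\eta)$ be the set-truncated HIT with constructors
$\now:A\to H$, $\step:G\to H$, $\cup$ and $\bigcup$. Its equations are those of
a $B$-semilattice together with
\[
 \step\,y\le\step(y\sqcup z),\qquad \now\,a\le\step(\eta\,a).
\]
Let $\mathcal S$ be the type of $B$-semilattices in $\Univ$ equipped with a map
from $A$. Given $S:\later^\kappa\mathcal S$, let $G$ be $\lat\alpha S[\alpha]$,
and let $\sqcup$ and $\eta$ apply the union and the map from $A$ of $S[\alpha]$
under the tick. Then $(H(G,\sqcup,\eta),\now)$ is in $\mathcal S$. This defines
a map $\later^\kappa\mathcal S\to\mathcal S$, and $\Pk A$ is its fixed point.

The fixed point equation is an isomorphism of $B$-semilattices under $A$. Along
it we regard $\Pk A$ as the HIT generated by $\now$, by
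$\step:\later^\kappa\Pk A\to\Pk A$ and by unions, subject to the semilattice
laws, \eqref{eq:mono} and $\now\,a\le\delta(\now\,a)$. The argument of $\step$
is a non-recursive argument of this HIT, so it carries no induction hypothesis.

We prove \eqref{eq:infl} for all $x$ by L\"ob induction, with an inner induction
on $x$. The case of $\now$ is an equation of the HIT. For a union we have
$x_b\le\delta x_b\le\delta(\bigcup_bx_b)$ for each $b$, and similarly for
$\cup$. For $x=\step\,y$ it suffices by \eqref{eq:mono} to show
$y[\alpha]\le\step\,y$ after a tick $\alpha$. The L\"ob hypothesis and tick
irrelevance give
\[
 y[\alpha]\le\step(\tabs\beta y[\alpha])=\step(\tabs\beta y[\beta])=\step\,y .
\]

For freeness, let $X$ be a must algebra and $f:A\to X$. Let $\mathcal H$ be the
type of $B$-semilattice homomorphisms $h:\Pk A\to X$ with $h\circ\now=f$. For
$k:\later^\kappa\mathcal H$ define $\Phi(k):\mathcal H$ by recursion on the HIT,
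with
\[
 \Phi(k)(\step\,y)\defeq\step(\tabs\alpha k[\alpha](y[\alpha])).
\]
This respects \eqref{eq:mono} because $k[\alpha]$ preserves $\cup$. It respects
$\now\,a\le\delta(\now\,a)$ because $k[\alpha]$ extends $f$ and
$f\,a\le\delta(f\,a)$. By induction on the HIT, an element $h:\mathcal H$
preserves $\step$ if and only if $h=\Phi(\nxt\,h)$. Exactly one $h$ satisfies
this equation. The monad laws hold as for any free construction.
\end{proof}

The order on $\Pk A$ can be computed. Call the elements $\now\,a$ and $\step\,y$
\emph{generators}.

\begin{lemma}\label{lem:inv}
For a generator $g$ we have $g\le\bigcup_bx_b$ if and only if
$\exists b.\,g\le x_b$, and similarly for $\cup$. Moreover
\begin{align*}
 \now\,a\le\now\,a'&\iff a=a', &
 \now\,a\le\step\,z&\iff\lat\alpha(\now\,a\le z[\alpha]),\\
 \step\,y\le\now\,a'&\iff 0, &
 \step\,y\le\step\,z&\iff\lat\alpha(y[\alpha]\le z[\alpha]).
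\end{align*}
\end{lemma}
\begin{proof}
The set $\Prop$ is a $B$-semilattice under $\vee$ and $\exists$. For fixed $g$,
define a semilattice homomorphism $\chi_g:\Pk A\to\Prop$ by recursion on the
HIT, taking the right-hand sides above as its values on $\now\,a'$ and
$\step\,z$. These values are monotone in $z$, so \eqref{eq:mono} is respected.
We also need $\chi_g(\now\,a')$ to imply $\chi_g(\delta(\now\,a'))$. This is
vacuous for $g=\step\,y$, and for $g=\now\,a$ it says that $a=a'$ implies
$\later^\kappa(\now\,a\le\now\,a')$.

Since $\chi_g(g)$ holds and $\chi_g$ is monotone, $g\le x$ implies $\chi_g(x)$.
The converse follows by induction on $x$. For $x=\step\,z$ it uses
\eqref{eq:mono}, preceded by $\now\,a\le\delta(\now\,a)$ if $g=\now\,a$. So
$\chi_g(x)$ is equivalent to $g\le x$, and all claims follow.
\end{proof}

\section{Convergence and ordinals}
\label{sec:conv}

Convergence is a property of clock-quantified computations. Let $A$ be a set,
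possibly depending on $\kappa$, and put
\[
 A^\forall\defeq\forall\kappa.A,\qquad \Pall A\defeq\forall\kappa.\Pk A .
\]
The order and the operations $\now:A^\forall\to\Pall A$, $\delta$, $\cup$,
$\bigcup$ and $\bot$ are defined pointwise in $\kappa$. For $a:A^\forall$ and
$d,e:\Pall A$ define
\[
 a\in d\defeq\now\,a\le d,\qquad\qquad e\prec d\defeq\delta e\le d .
\]
Read $a\in d$ as saying that $d$ allows the result $a$, and $e\prec d$ as saying
that $d$ allows taking a step and continuing as $e$. Note that $e\prec d$
implies $e\le d$.

\begin{lemma}\label{lem:global}
The following hold in $\Pall A$, with analogous clauses for $\cup$.
\begin{align*}
 a\in\now\,a'&\iff a=a', & a\in\delta d&\iff a\in d, &
 a\in\textstyle\bigcup_bd_b&\iff\exists b.\,a\in d_b,\\
 e\prec\now\,a'&\iff0, & e\prec\delta d&\iff e\le d, &
 e\prec\textstyle\bigcup_bd_b&\iff\exists b.\,e\prec d_b .
\end{align*}
\end{lemma}
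\begin{proof}
Apply Lemma~\ref{lem:inv} under $\forall\kappa$. The first column then follows
by extensionality for $\forall\kappa$ and evaluation at $\kappa_0$, the second by
force, and the third by~\eqref{eq:exists}.
\end{proof}

\begin{definition}
An element $d:\Pall A$ \emph{converges} if it is accessible for $\prec$. That
is, convergence is the inductive predicate which holds of $d$ when it holds of
all $e\prec d$.
\end{definition}

Accessibility is a proposition. The element $\bot$ does not converge, since
$\bot\prec\bot$. Convergence is downward closed for $\le$, since $c\prec e\le d$
implies $c\prec d$. By the second row of Lemma~\ref{lem:global}, the convergent
elements include all $\now\,a$ and are closed under $\delta$, $\cup$ and
$\bigcup$. In particular, for $B=\mathbb N$ the element
$\bigcup_n\delta^n(\now\,a)$ converges, and so differs from $\bot$.

Much more is true. Let $\Free(A^\forall)$ be the free $B$-semilattice on
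$A^\forall$ with a monotone unary operation $\delta$ satisfying $x\le\delta x$.
This is an ordinary set-truncated HIT, with no modality in its constructors. Let
$j:\Free(A^\forall)\to\Pall A$ be the map that preserves $\now$, $\delta$ and
unions.

\begin{theorem}[Representation]\label{thm:rep}\leavevmode
\begin{enumerate}
\item The map $j$ is an isomorphism from $\Free(A^\forall)$ onto the convergent
elements of $\Pall A$.
\item If $S$ is a predicate on $\Pall A$ such that for every $d$ in $S$ there
exists $e\prec d$ in $S$, then every element of $S$ equals $\bot$.
\end{enumerate}
\end{theorem}
\begin{proof}
The closure properties above show that every $j(s)$ converges. We prove that
$j(s)\le j(t)$ implies $s\le t$ by induction on $s$, for all $t$. If $s$ is a
union, apply the induction hypothesis to its components. If $s$ is $\now\,a$ or
$\delta s'$, use an inner induction on $t$ and Lemma~\ref{lem:global}:
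\begin{itemize}
\item If $t$ is a union, then $j(s)$ is below the image of one of its
components, and the inner hypothesis applies.
\item If $t=\now\,a'$, the case $s=\delta s'$ is impossible, and in the case
$s=\now\,a$ we get $a=a'$.
\item If $t=\delta t'$ and $s=\now\,a$, then $j(s)\le j(t')$. The inner
hypothesis gives $s\le t'\le\delta t'$.
\item If $t=\delta t'$ and $s=\delta s'$, then $j(s')\le j(t')$. The outer
hypothesis gives $s'\le t'$, so $s\le t$.
\end{itemize}
Hence $j$ is injective and its fibres are propositions. Preimages are thus
unique, so the image of $j$ is closed under $\bigcup$ without any use of choice.

Next we show, by induction on the convergence of $e$, that every $d\le e$ is in
the image of $j$. Use induction under clocks on $d$, for the HIT in the proof of
Theorem~\ref{thm:free}. The case of $\now$ is immediate. For a union, apply the
inner hypothesis to each component, using the constant families
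$\lambda\kappa.b$ in the case of $\bigcup$. If
$d=\lambda\kappa.\step(y[\kappa])$, then by force $d=\delta d'$ for some $d'$.
Now $d'\prec e$, so $d'$ is in the image by the outer hypothesis, and so is $d$.

For the second claim, fix $\kappa$ and prove $d[\kappa]=\bot$ for all $d$ in $S$
by L\"ob induction. Given $e\prec d$ in $S$, the hypothesis yields
$\later^\kappa(e[\kappa]=\bot)$. Hence
$\bot=\delta\bot=\delta(e[\kappa])\le d[\kappa]$, and $\bot$ is greatest.
\end{proof}

The theorem lets us reason about convergent elements by induction on $\now$,
$\delta$ and unions. Recall that an \emph{ordinal} is a set with a transitive,
well-founded, proposition-valued relation such that elements with the same
predecessors are equal~\cite[Section~10.3]{HoTT}.

\begin{corollary}\label{cor:ord}
The convergent elements of $\Pall1$ form an ordinal under $\prec$, in which
every $B$-indexed family has a strict upper bound. In particular, there is no
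surjection from $B$ onto this ordinal.
\end{corollary}
\begin{proof}
The relation is well-founded by definition. It is transitive because
$e\prec d$ implies $e\le d$. Suppose that $d$ and $d'$ converge and that every
predecessor of $d$ is a predecessor of $d'$. We show $d\le d'$ by induction on
$d$. If $d=\now\,{\star}$, then $\star\in d'$ by induction on $d'$, using that
$B$ is inhabited. If $d=\delta e$, then $e\prec d$, so $e\prec d'$, which means
$d\le d'$. For a union, apply the induction hypothesis to the components. So
elements with the same predecessors are equal. Finally, $\delta(\bigcup_bd_b)$
is a strict upper bound of the $d_b$.
\end{proof}

These ordinals cannot be quotiented away. Suppose that a homomorphism $h$ of
must algebras identifies $e[\kappa]$ and $d[\kappa]$, where $e\prec d$. Their
common image $x$ satisfies $x\le\delta x\le x$, so $x=\bot$. Identifying two
comparable, distinct running times thus identifies both with divergence.

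One can of course ignore running times after quantifying over the clock. What
remains of a computation is whether it converges and, if so, its set of results.
The next corollary says that bind acts on these data as sequencing does in the
Smyth powerdomain of Apt and Plotkin~\cite{AP86}. For
$f:\forall\kappa.(A\to\Pk A')$, read $d\bind f$ and $f(a)$ pointwise in $\kappa$.

\begin{corollary}\label{cor:smyth}
The element $d\bind f$ converges if and only if $d$ converges and $f(a)$
converges for all $a\in d$. In that case $c\in(d\bind f)$ if and only if
$c\in f(a)$ for some $a\in d$.
\end{corollary}
\begin{proof}
The map $(-)\bind f$ preserves $\prec$, so it reflects convergence. If $a\in d$
then $f(a)\le d\bind f$. This gives the forward direction. The converse and the
last claim follow by induction on the convergent element $d$, using
Lemma~\ref{lem:global} and the fact that $(-)\bind f$ is a homomorphism.
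\end{proof}

\section{Applicative must-simulation}
\label{sec:sim}

We now apply the powerdomain to the untyped call-by-value lambda calculus with
$B$-indexed choice:
\[
 M,N::=x\mid\lambda x.M\mid M\,N\mid\oor_b\,M_b .
\]
Here $\oor$ takes an arbitrary $B$-indexed family of terms. For $B=2$ this is
the calculus of~\cite{MV21}. Terms are well-founded trees with de Bruijn indices
in a finite context. The closed terms $\Lambda$ and the values $\Val$, which are
the closed abstractions, form clock irrelevant sets. The letters $U,V,W$ range
over values.

A closed term $M$ that is not a value has a successor $M/b$ for each $b:B$:
\begin{gather*}
 (\oor_{b'}\,M_{b'})/b\defeq M_b,\qquad
 ((\lambda x.M)\,V)/b\defeq M[V/x],\\
 E[M]/b\defeq E[M/b]\quad\text{if $M$ is not a value}.
\end{gather*}
Here $E$ is a \emph{frame}, of the form $[-]\,N$ or $V\,[-]$. Let $M\reds V$ be
the set of lists $b_1,\dots,b_k$ such that $M/b_1/\cdots/b_k$ is defined and
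equal to $V$. For $\varphi:\Val\to\Prop$, define $M\Downarrow\varphi$
inductively by
\begin{mathpar}
 \inferrule{\varphi(V)}{V\Downarrow\varphi}\and
 \inferrule{M\text{ not a value}\\ \forall b.\;M/b\Downarrow\varphi}
           {M\Downarrow\varphi}
\end{mathpar}
At most one rule applies to each term, so this is a proposition. It is monotone
in $\varphi$. We say that $M$ \emph{must converge}, written $M\conv$, if
$M\Downarrow\varphi$ for the true predicate $\varphi$. By induction on
derivations, $M\Downarrow\varphi$ holds if and only if $M\conv$ and $\varphi(V)$
whenever $M\reds V$. Also $E[M]\conv$ implies $M\conv$, by induction on the
derivation and cases on whether $M$ is a value.

\subsection{Applicative must-similarity}

For a proposition-valued relation $R$ on $\Lambda$, let
$\lambda x.M\mathrel{R_{\Val}}\lambda x.N$ mean that $M[U/x]\mathrel RN[U/x]$
for all $U$. The relation $R$ is an \emph{applicative must-simulation} if
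$M\mathrel RN$ implies
\begin{equation}\label{eq:sim}
 M\conv\;\to\;N\conv\wedge\forall W.\,(N\reds W)\to
 \exists V.\,(M\reds V)\times(V\mathrel{R_{\Val}}W).
\end{equation}

\begin{lemma}
There is a greatest applicative must-simulation
${\lesssim}:\Lambda\to\Lambda\to\Prop$.
\end{lemma}
\begin{proof}
As in~\cite{MV21}, define $M\lesssim^\kappa N$ by guarded recursion to be
\eqref{eq:sim} with $\later^\kappa(V\lesssim^\kappa_{\Val}W)$ as its last factor.
Let $M\lesssim N$ be $\forall\kappa.M\lesssim^\kappa N$. This is a simulation by
\eqref{eq:exists} and force. Any simulation is contained in $\lesssim^\kappa$ by
L\"ob induction.
\end{proof}

We extend $\lesssim$ to open terms by quantifying over all closing substitutions
of values. Define the type of \emph{matches} for $W$ in $M$ by
\[
 Z(M,W)\defeq\Sigma(V:\Val).\,(M\reds V)\times(V\simv W).
\]
Condition \eqref{eq:sim} is monotone in $R$, so the greatest simulation is a
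fixed point:
\begin{equation}\label{eq:unfold}
 M\lesssim N\iff\bigl(M\conv\to N\Downarrow\lambda W.\Trunc{Z(M,W)}\bigr).
\end{equation}
In particular $Z(M,W)$ implies $M\lesssim W$, and $\lesssim$ agrees with $\simv$
on values.

\subsection{Denotational semantics}

We instantiate the model of~\cite{MV21} with the monad $\Pk$. By guarded
recursion define sets
\[
 \SVal\simeq\later^\kappa(\SVal\to\Pk\,\SVal),\qquad D^\kappa\defeq\Pk\,\SVal,
\]
and an application operation
$d\cdot e\defeq d\bind\lambda u.\,e\bind\lambda v.\,\step(\tabs\alpha u[\alpha]\,v)$.
For an environment $\rho$ of semantic values put
\begin{align*}
 \den x\rho&\defeq\now(\rho\,x), &
 \den{\lambda x.M}\rho&\defeq\now(\denv{\lambda x.M}\rho),\\
 \den{M\,N}\rho&\defeq\den M\rho\cdot\den N\rho, &
 \denv{\lambda x.M}\rho&\defeq\nxt(\lambda v.\den M(\rho,v)),\\
 \den{\oor_b\,M_b}\rho&\defeq\textstyle\bigcup_b\den{M_b}\rho .
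\end{align*}
Induction on terms shows that substituting a value $V$ for a variable has the
same effect as binding that variable to $\denv V$. The definitions are uniform
in $\kappa$. For closed terms we therefore also regard $\den M$ as an element of
$\forall\kappa.D^\kappa$ and $\denv V$ as an element of $\forall\kappa.\SVal$,
so that Section~\ref{sec:conv} applies.

\begin{lemma}[Soundness]\label{lem:sound}
If $M\conv$, then $\den M$ converges, and for every $u\in\den M$ there exists
$V$ with $M\reds V$ and $u=\denv V$.
\end{lemma}
\begin{proof}
If $M$ is closed and not a value, then $\den M$ is either $\bigcup_b\den{M/b}$
or $\delta(\bigcup_b\den{M/b})$. Indeed, the first holds for a choice. The
second holds for a $\beta$-redex, because
$\den{(\lambda x.N)V}=\delta\den{N[V/x]}$. Both forms pass through frames,
because $(-)\cdot e$ and $\now\,u\cdot(-)$ are homomorphisms. The lemma now
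follows by induction on $M\conv$, from Lemma~\ref{lem:global} and the closure
properties of convergence.
\end{proof}

\subsection{Relating syntax and semantics}

We want $d\rel N$ to say that every behaviour of the program $N$ is allowed by
$d$. The definition in~\cite{MV21} waits until all branches of $d$ have
terminated and then inspects the results. With unbounded choice this never
happens at a finite time. Instead we let $N$ make its choices first, and only
then select a generator below $d$ to match them.

To avoid choice principles, the relation takes values in $\Univ$ rather than in
$\Prop$, and implications involving it are functions. Call a family
$X:\Lambda\to\Univ$ \emph{closed} if it is equipped with operations for the
following three rules, for all $M$, $N$ and $W$.
\begin{mathpar}
 \inferrule*[right=back]{N\text{ not a value}\\ \Pi(b:B).\,X(N/b)}{X(N)}\and
 \inferrule*[right=assume]{X(M)\\ M\conv\to X(N)}{X(N)}\and
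 \inferrule*[right=pick]{\Trunc{Z(M,W)}\\ Z(M,W)\to X(N)}{X(N)}
\end{mathpar}
The rule \textsc{assume} replaces a classical case distinction on whether $M$
must converge. The rule \textsc{pick} replaces the choice of a match. Let
$\Cl(Y)$ be the inductive family generated by these rules together with
$Y(N)\to\Cl(Y)(N)$. Any map from $Y$ to a closed family extends to $\Cl(Y)$.

\begin{lemma}\label{lem:cl}
For families $Y^\kappa:\Lambda\to\Univ$ there is a map
\[
 \bigl(\forall\kappa.\Cl(Y^\kappa)(N)\bigr)\to
 \Cl\bigl(\lambda M.\forall\kappa.Y^\kappa(M)\bigr)(N).
\]
\end{lemma}
\begin{proof}
Let $I$ be the type of instances of the three rules. An instance consists of the
terms occurring in the rule and a proof of its side condition, which is a
proposition. So $I$ is clock irrelevant. The premises of an instance are indexed
by $B$, by $1+M\conv$ or by $Z(M,W)$, none of which mentions $\kappa$.

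An element of $\Cl(Y^\kappa)(N)$ is a tree with labels in
$(\Sigma M.Y^\kappa(M))+I$, together with a proof that it is a well-formed
derivation of $N$. Use induction under clocks on the tree, for all $N$. Since
$\Lambda$ and $I$ are clock irrelevant,
\[
 \forall\kappa.\bigl((\Sigma M.Y^\kappa(M))+I\bigr)\simeq
 \bigl(\Sigma M.\forall\kappa.Y^\kappa(M)\bigr)+I .
\]
So the family of root labels is either a leaf, which provides
$\forall\kappa.Y^\kappa(N)$, or constantly equal to a single rule instance with
conclusion $N$. In the second case, apply the induction hypothesis at
$\lambda\kappa.p$ for each premise $p$ of that instance, and then apply the same
instance.
\end{proof}

Define two $\Univ$-valued relations by simultaneous guarded recursion. The first
is on $\SVal\times\Val$ and the second on $D^\kappa\times\Lambda$.
\begin{align*}
 u\relv\lambda x.M&\defeq\lat\alpha\Pi\,v\,W.\;
    v\relv W\to u[\alpha]\,v\rel M[W/x],\\
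 d\rel N&\defeq\Cl(Y^\kappa_d)(N),
\end{align*}
where
\begin{align*}
 Y^\kappa_d(N)\defeq{}&
 \bigl(\Sigma(u:\SVal).\,(\now\,u\le d)\times(N\text{ is a value})\times(u\relv N)\bigr)\\
 {}+{}&\bigl(\Sigma(y:\later^\kappa D^\kappa).\,(\step\,y\le d)\times
   \lat\alpha(y[\alpha]\rel N)\bigr).
\end{align*}
After unfolding $\relv$ in $Y^\kappa_d$, every recursive occurrence is under a
tick, so the definition is guarded. The family $d\rel(-)$ is closed, and
directly from the definition we have
\begin{align}
 d\le e\ \text{ and }\ d\rel N&\ \text{ imply }\ e\rel N,\label{eq:rmono}\\
 u\relv V&\ \text{ implies }\ \now\,u\rel V,\label{eq:rnow}\\
 \lat\alpha(y[\alpha]\rel N)&\ \text{ implies }\ \step\,y\rel N.\label{eq:rstep}
\end{align}

\begin{lemma}\label{lem:compat}\leavevmode
\begin{enumerate}
\item Let $E$ be a frame and $f:\SVal\to D^\kappa$. Suppose that $u\relv W$
implies $f\,u\rel E[W]$ for all $u$ and $W$. Then $d\rel M$ implies
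$(d\bind f)\rel E[M]$.
\item If $d\rel M$ and $e\rel N$, then $d\cdot e\rel M\,N$.
\item If $d_b\rel M_b$ for all $b$, then $\bigcup_bd_b\rel\oor_b\,M_b$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove the first claim for all $d$ and $M$ by L\"ob induction. Fix $d$ and let
$X(M)$ be $(d\bind f)\rel E[M]$. This family is closed. It inherits
\textsc{back} because $E[M]/b=E[M/b]$ for non-values $M$, it inherits
\textsc{assume} because $E[M]\conv$ implies $M\conv$, and it inherits
\textsc{pick} directly. It remains to map $Y^\kappa_d$ to $X$. If $\now\,u\le d$
and $u\relv M$, then $f\,u\rel E[M]$ and $f\,u\le d\bind f$, so
\eqref{eq:rmono} applies. If $\step\,y\le d$ and $\lat\alpha(y[\alpha]\rel M)$,
then the L\"ob hypothesis and \eqref{eq:rstep} give
$\step(\tabs\alpha y[\alpha]\bind f)\rel E[M]$. The left side equals
$\step\,y\bind f$, which is below $d\bind f$, so \eqref{eq:rmono} applies again.

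For the second claim, apply the first to the frames $[-]\,N$ and
$(\lambda x.M')\,[-]$. This reduces it to showing
$\step(\tabs\alpha u[\alpha]\,v)\rel(\lambda x.M')\,W$ when
$u\relv\lambda x.M'$ and $v\relv W$. By the definition of $\relv$ and
\eqref{eq:rstep}, the left side is related to $M'[W/x]$. Conclude by
\textsc{back}. The third claim follows from \eqref{eq:rmono} and \textsc{back}.
\end{proof}

\begin{lemma}[Fundamental lemma]\label{lem:fund}
Suppose that $\rho\,x\relv\sigma\,x$ for all variables $x$ in the context of
$M$. Then $\den M\rho\rel M\sigma$. If $M$ is an abstraction, then also
$\denv M\rho\relv M\sigma$.
\end{lemma}
\begin{proof}
By induction on $M$. For an abstraction $\lambda x.M'$, assume a tick and
$v\relv W$, and apply the induction hypothesis for $M'$ to $(\rho,v)$ and
$(\sigma,W)$. This gives the second claim. The first claim follows from
\eqref{eq:rnow} for variables and abstractions, and from Lemma~\ref{lem:compat}
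for applications and choices.
\end{proof}

The next lemma is where a guarded statement yields a termination guarantee. The
transfinite part of the argument is an induction along the order of the
powerdomain itself.

\begin{lemma}\label{lem:extract}
Let $d:\forall\kappa.D^\kappa$ converge, and suppose
$\forall\kappa.\,d[\kappa]\rel N$. Then $N\Downarrow\varphi_d$, where
\[
 \varphi_d(W)\defeq\exists u.\;(u\in d)\times\forall\kappa.\,u[\kappa]\relv W .
\]
\end{lemma}
\begin{proof}
By induction on the convergence of $d$, for all $N$. The family
$X(N)\defeq N\Downarrow\varphi_d$ is closed. The rule \textsc{back} is one of
its defining rules, \textsc{assume} holds because $X(M)$ implies $M\conv$, and
\textsc{pick} holds because $X(N)$ is a proposition. By Lemma~\ref{lem:cl} it
suffices to derive $X(N)$ from $\forall\kappa.Y^\kappa_{d[\kappa]}(N)$.
Commuting $\forall\kappa$ with $+$ and $\Sigma$ leaves two cases.

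In the first case $N$ is a value, and we are given $u\in d$ with
$\forall\kappa.\,u[\kappa]\relv N$. So $\varphi_d(N)$ holds.

In the second case we are given $y:\forall\kappa.\later^\kappa D^\kappa$. By
force we may assume that $y=\lambda\kappa.\nxt(e[\kappa])$. The remaining data
then say that $e\prec d$ and $\forall\kappa.\later^\kappa(e[\kappa]\rel N)$.
Force and the induction hypothesis give $N\Downarrow\varphi_e$. Since $e\le d$,
the predicate $\varphi_e$ implies $\varphi_d$.
\end{proof}

\begin{theorem}[Adequacy]\label{thm:adequacy}
A closed term $M$ must converge if and only if $\den M$ converges.
\end{theorem}
\begin{proof}
One direction is Lemma~\ref{lem:sound}. For the other, apply
Lemma~\ref{lem:extract} to $\forall\kappa.\den M\rel M$, which holds by
Lemma~\ref{lem:fund}.
\end{proof}

To compare the relation with similarity, we show that it is upward closed in its
syntactic argument. This is the purpose of the rules \textsc{assume} and
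\textsc{pick}.

\begin{lemma}\label{lem:up}
If $d\rel M$ and $M\lesssim N$, then $d\rel N$. If $u\relv V$ and $V\simv W$,
then $u\relv W$.
\end{lemma}
\begin{proof}
We prove the first statement, for all $d$, $M$ and $N$, by L\"ob induction. The
L\"ob hypothesis implies the second statement, because the definition of $\relv$
begins with a tick. Fix $d$ and put
\[
 X(M)\defeq(d\rel M)\times\bigl(\Pi W.\,Z(M,W)\to d\rel W\bigr).
\]
We claim that $d\rel M$ implies $X(M)$. For this we map $Y^\kappa_d$ to $X$ and
show that $X$ is closed. In every case the first component is given by the
corresponding constructor of $\Cl$, so we describe only the second.
\begin{itemize}
\item Let $M$ be a value, $\now\,u\le d$ and $u\relv M$. A match in $Z(M,W)$
gives $M\simv W$. Hence $u\relv W$, and so $d\rel W$.
\item Let $\step\,y\le d$ and $\lat\alpha(y[\alpha]\rel M)$. A match in $Z(M,W)$
gives $M\lesssim W$. The L\"ob hypothesis yields $\lat\alpha(y[\alpha]\rel W)$,
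and so $d\rel W$.
\item For \textsc{back}, the list in a match $Z(N,W)$ is non-empty because $N$
is not a value. If its head is $b$, its tail gives a match in $Z(N/b,W)$, to
which the premise $X(N/b)$ applies.
\item For \textsc{assume} we have $X(M)$, a map $M\conv\to X(N)$ and a match in
$Z(N,W)$. The last two give a map $M\conv\to d\rel W$. Since $d\rel M$, the rule
\textsc{assume} gives $d\rel W$.
\item For \textsc{pick} we have $\Trunc{Z(M,W')}$, a map $Z(M,W')\to X(N)$ and a
match in $Z(N,W)$. The last two give a map $Z(M,W')\to d\rel W$, so
\textsc{pick} gives $d\rel W$.
\end{itemize}

Now let $d\rel M$ and $M\lesssim N$. By \textsc{assume} we may suppose $M\conv$
when proving $d\rel N$. By \eqref{eq:unfold} we then have a derivation of
$N\Downarrow\lambda W.\Trunc{Z(M,W)}$, and we argue by induction on it. At a
non-value, use \textsc{back}. At a value $W$, use \textsc{pick} with the map
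$Z(M,W)\to d\rel W$ provided by $X(M)$.
\end{proof}

\begin{theorem}\label{thm:char}
For closed terms $M$ and $N$ there are maps in both directions between
$M\lesssim N$ and $\forall\kappa.\den M\rel N$.
\end{theorem}
\begin{proof}
From left to right, apply Lemma~\ref{lem:up} to $\den M\rel M$. For the converse
it suffices to show that
$M\mathrel RN\defeq\Trunc{\forall\kappa.\den M\rel N}$ is an applicative
must-simulation. Suppose $M\mathrel RN$ and $M\conv$. By Lemmas~\ref{lem:sound}
and~\ref{lem:extract} we have $N\conv$, and for each $N\reds W$ there exists $V$
with $M\reds V$ and $\forall\kappa.\denv V\relv W$. Write $V=\lambda x.M'$ and
$W=\lambda x.N'$. Force gives
\[
 \forall\kappa.\,\Pi\,v\,U.\;v\relv U\to\den{M'}(v)\rel N'[U/x].
\]
Given $U$, take $v=\denv U$, which is related to $U$ by Lemma~\ref{lem:fund}. We
obtain $M'[U/x]\mathrel RN'[U/x]$. So $V\mathrel{R_{\Val}}W$, as required.
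\end{proof}

In the following corollary a context may contain any number of occurrences of
its hole, including infinitely many.

\begin{corollary}\label{cor:cong}
Applicative must-similarity is a preorder, and $M\lesssim N$ implies
$C[M]\lesssim C[N]$ for every context $C$. If $\den N\rho\le\den M\rho$ for all
$\kappa$ and $\rho$, then $M\lesssim N$. In that case $C[M]\conv$ implies
$C[N]\conv$ for every closing context $C$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:char}, reflexivity follows from Lemma~\ref{lem:fund} and
transitivity from Lemma~\ref{lem:up}. Abstraction preserves $\lesssim$ by the
definition of its extension to open terms, since $\lesssim$ agrees with $\simv$
on values. For application and choice, apply a closing substitution and use
Lemma~\ref{lem:compat} between the two maps of Theorem~\ref{thm:char}. The claim
about contexts follows by induction on $C$. Finally, the inequality of
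denotations gives $\den{N\sigma}\le\den{M\sigma}$ for each closing substitution
$\sigma$. Since $\den{N\sigma}\rel N\sigma$, we get $\den{M\sigma}\rel N\sigma$
by \eqref{eq:rmono}.
\end{proof}

With countable choice, a recursive program need not be the least upper bound of
its finite unfoldings~\cite{AP86}. L\"ob induction nevertheless shows that it
lies below every prefixed point.

\begin{corollary}[Recursion induction]
Let $F$ be an abstraction whose only free variable is $f$. Put
$G\defeq\lambda z.F[(\lambda y.z\,z\,y)/f]$ and
$\mathsf{rec}\,F\defeq\lambda y.G\,G\,y$. If $F[V/f]\lesssim V$, then
$\mathsf{rec}\,F\lesssim V$.
\end{corollary}
\begin{proof}
Let $r=\denv{\mathsf{rec}\,F}$, $u=\denv F(r)$ and $V=\lambda x.N$. We prove
$r\relv V$ by L\"ob induction. After a tick $\alpha$ we may use $r\relv V$.
Lemma~\ref{lem:fund} then gives $u\relv F[V/f]$, and Lemma~\ref{lem:up} gives
$u\relv V$. Since $\den{G\,G}=\delta(\now\,u)$, we have
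$r[\alpha]\,v=\delta(\step(\tabs\beta u[\beta]\,v))$. If $v\relv W$, this is
related to $N[W/x]$ by two uses of \eqref{eq:rstep}. So $r\relv V$, and
\eqref{eq:rnow} and Theorem~\ref{thm:char} finish the proof.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Guarded recursion in CCTT supports a must-powerdomain monad for unbounded
non-determinism, and the resulting model of the untyped lambda calculus is
adequate. What blocked the countable case was the equation moving steps out of
unions. Once it is weakened to monotonicity, the powerdomain measures running
times in ordinals of its own. One construction serves for all $B$, whereas the
transfinite approaches must choose an ordinal to fit the size of $B$.

The model is intensional, and we make no claim of full abstraction: the
characterisation in Theorem~\ref{thm:char} has syntax on one side. Our proofs
have not been checked in a proof assistant.

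The construction in Theorem~\ref{thm:free} works because the law $x\le\delta x$
follows from its instances at values. It remains open whether every infinitary
algebraic theory with equations across steps has free models in CCTT. A positive
answer, together with a criterion for when Theorem~\ref{thm:rep} generalises,
would go a long way towards the theory of guarded algebraic effects proposed
in~\cite{MV21}.

\end{document}
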